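\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\SSS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Convergence and divergence of position-based dynamics]
{Convergence and divergence of position-based dynamics for second-order
differential inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Position-based dynamics simulates a constrained mechanical system by correcting
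a predicted position, one constraint after another, during a fixed number of
sweeps. We address its convergence as the time step goes to zero, for non-convex
and time-dependent equality and inequality constraints. We prove that it
converges, up to subsequences, to a motion with dissipative impacts if the
number of sweeps is large enough or the stiffness is small enough. Both
thresholds are explicit and independent of the time step. We also show that the
method can blow up outside this range, and that the dependence of the thresholds
on the conditioning of the constraints is optimal up to a logarithm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with \emph{position-based dynamics} (PBD), the time-stepping
method of M.~M\"uller, B.~Heidelberger, M.~Hennix and J.~Ratcliff \cite{MHHR}.
It is a standard tool for the real-time simulation of cloth, ropes, rigid bodies
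and granular media \cite{BMM}.

Let $g_1,\dots,g_p:[0,T]\times\R^d\to\R$ be constraints, whose indices are
divided into a set $E$ of equalities and a set $J$ of inequalities. The
configuration $q(t)$ must stay in
\[
Q(t):=\{x\in\R^d,\ g_i(t,x)=0\ (i\in E),\ g_i(t,x)\ge0\ (i\in J)\}
\]
and obeys the second-order inclusion
\begin{equation}\label{pb}
d\dot q+\mathrm N(Q(t),q)\ni f(t,q)\,dt,\qquad q(0)=q_0,\quad \dot q(0)=u_0,
\end{equation}
where $\mathrm N$ denotes the normal cone. A constant mass matrix is reduced to
the identity by a linear change of variables.

Let us describe the method. We write $\nabla$ for the gradient in $x$ and set
\[
\nu_i:=\frac{\nabla g_i}{|\nabla g_i|},\qquad
\eps_i:=\begin{cases}-g_i/|\nabla g_i|&\text{if }i\in E\text{ or }g_i<0,\\
0&\text{otherwise,}\end{cases}
\]
with $\nu_i=0$ and $\eps_i=0$ where $\nabla g_i=0$. Given a \emph{stiffness}
$\omega\in(0,1]$, the $i$-th \emph{correction} at time $t$ is the map
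$x\mapsto x+\omega\,\eps_i(t,x)\nu_i(t,x)$. A \emph{sweep} applies the
corrections $1,\dots,p$ in this order, and $S_t$ denotes the composition of
$m\geq1$ sweeps. With $h=T/N$, $t_n=nh$ and $(q^0,u^0)=(q_0,u_0)$, the scheme is
\begin{equation}\label{pbd}
\tilde u^n=u^n+\int_{t_n}^{t_{n+1}}\!\! f(s,q^n)\,ds,\quad
y^n=q^n+h\tilde u^n,\quad q^{n+1}=S_{t_{n+1}}(y^n),\quad
u^{n+1}=\frac{q^{n+1}-q^n}{h}.
\end{equation}
We denote by $q_h$ the piecewise affine interpolation of the $q^n$, and we set
$u_h=u^{n+1}$ on $(t_n,t_{n+1}]$ and $u_h(0)=u_0$. The parameters $m$ and
$\omega$ are kept fixed as $h\to0$. The choice $m=1$ with a small time step is
advocated in \cite{Small}.

\medskip
Many works treat schemes in which $S_t$ is replaced by an exact projection. The
case of one constraint is due to M.D.P.~Monteiro Marques \cite{MM} and to
L.~Paoli and M.~Schatzman \cite{PS}. Linearly independent constraints were
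handled by L.~Paoli \cite{Paoli}, and positively independent ones by F.~Bernicot
and A.~Lefebvre-Lepot \cite{BL}. F.~Bernicot and J.~Venel \cite{BV} then bounded
the discrete velocities in $L^\infty$ and in $BV$ for prox-regular moving sets
possessing ``good directions''. These arguments rely on the feasibility of the
computed positions. In \eqref{pbd}, a correction may destroy the preceding ones.
The remaining violation is divided by $h$ at the next step, and so it may create
kinetic energy.

The closest result on PBD itself is due to S.~Plunder and S.~Merino-Aceituno
\cite{PM}. They proved that its analogue for \emph{first-order} dynamics
converges with one sweep per step. To the best of our knowledge, the convergence
of the original second-order method has remained open. We show that the answer
depends on the parameters, and that it differs from the first-order one.

\medskip
For $\rho>0$, let $\Omega_\rho$ be the set of the $(t,x)$ such that
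$|g_i|\le\rho$ for $i\in E$ and $g_i\ge-\rho$ for $i\in J$, and let
$A_\rho(t,x):=\{i,\ |g_i(t,x)|\le\rho\}$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] The $g_i$ are of class $C^2$, with bounded first and second
derivatives.
\item[(A2)] There are $\rho,\alpha>0$ and $\gamma\ge1$ such that, at every point
of $\Omega_\rho$, we have $|\nabla g_i|\ge\alpha$ for $i\in A_\rho$ and
\begin{equation}\label{rev}
\sum_{i\in A_\rho}|\lambda_i|\le\gamma\Big|\sum_{i\in A_\rho}\lambda_i\nu_i\Big|
\qquad\text{whenever }\lambda_i\ge0\text{ for }i\in J.
\end{equation}
\item[(A3)] The force $f$ is measurable in $t$ and continuous in $x$, and
$|f(t,x)|\le F(t)$ with $F\in L^1(0,T)$.
\end{itemize}
For inequalities, \eqref{rev} is the reverse triangle inequality used in
\cite{BL,BV}. We write $D_vg_i:=\partial_tg_i+\la\nabla g_i,v\ra$. For
$x\in Q(t)$, the set of admissible velocities is
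\[
\V(t,x):=\{v,\ D_vg_i(t,x)=0\ (i\in E),\
D_vg_i(t,x)\ge0\ (i\in J,\ g_i(t,x)=0)\}.
\]

\begin{df}\label{def:sol}
Let $q_0\in Q(0)$ and $u_0\in\V(0,q_0)$. A Lipschitz function $q$ is a
\emph{dissipative solution} of \eqref{pb} if
\begin{itemize}
\item[a)] $q(0)=q_0$, $q(t)\in Q(t)$ for all $t$, and $u:=\dot q$ has bounded
variation;
\item[b)] there are finite measures $\lambda_i$, supported in
$\{t,\ g_i(t,q(t))=0\}$ and nonnegative for $i\in J$, such that
$du=f(t,q)\,dt+\sum_i\nabla g_i(t,q)\,d\lambda_i$ on $(0,T)$;
\item[c)] for all $t\in[0,T)$, with the convention $u^-(0)=u_0$, we have
$u^+(t)\in\V(t,q(t))$ and
\begin{equation}\label{law}
|u^+(t)-v|\le|u^-(t)-v|\qquad\text{for all }v\in\V(t,q(t)).
\end{equation}
\end{itemize}
\end{df}

By \eqref{law}, the velocity does not jump when $u^-(t)$ is admissible. In
particular $u^+(0)=u_0$. For time-independent constraints, the choice $v=0$ shows
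that no impact creates kinetic energy. Here are our two main results.

\begin{thm}\label{thm:cv}
Assume {\rm(A1)--(A3)}, $q_0\in Q(0)$ and $u_0\in\V(0,q_0)$. Set
$\eta:=\omega/(p\gamma^2)$ and suppose that one of the following conditions
holds:
\[
{\rm(C1)}\ \ m\ge\frac1\eta\log\frac{32}{\eta^3},\qquad
{\rm(C2)}\ \ \omega\le\frac1{4p\gamma^2},\qquad
{\rm(C3)}\ \ p\le2\text{ and }\omega=1.
\]
Then, for small $h$, the velocities $u_h$ are bounded in $L^\infty$ and in $BV$,
and $|\eps(t_n,q^n)|\le Ch$. Every sequence $h\to0$ has a subsequence along which
$q_h\to q$ uniformly and $u_h\to\dot q$ in $L^1$, where $q$ is a dissipative
solution of \eqref{pb} on $[0,T]$.

If moreover $\omega=1$ and $E=\emptyset$, then at each time $t\in(0,T)$ when
exactly one constraint is active, $u^+(t)$ is the projection of $u^-(t)$ onto
$\V(t,q(t))$.
\end{thm}

\begin{thm}\label{thm:div}
There is an absolute constant $c_0>0$ with the following property. Let $m\ge1$
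and $\omega\in(0,1]$.
\begin{itemize}
\item[i)] For every $\gamma$ such that $m\le c_0\,\omega\gamma^2$, there are
three linear equality constraints in $\R^3$ satisfying {\rm(A2)} with this
$\gamma$, a constant force and constants $c>0$, $\kappa>1$ such that $q\equiv0$
is a dissipative solution for $q_0=u_0=0$, whereas for every $t\in(0,T]$ and all
small $h$
\begin{equation}\label{blow}
\sup_{s\le t}|q_h(s)|\ge c\,h^2\kappa^{t/h}.
\end{equation}
\item[ii)] The same conclusion holds for a suitable family of six linear
inequality constraints in $\R^4$, which satisfy {\rm(A2)} for some $\gamma$ and
define a cone with nonempty interior.
\end{itemize}
\end{thm}

Thus no choice of $(m,\omega)$ works for all geometries, while each geometry
admits choices which work for all forces and all initial data. For $p=3$ and
$\omega=1$, a number of sweeps of order $\gamma^2\log(2\gamma)$ is sufficient and
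$c_0\gamma^2$ sweeps are not. For $p=3$ and $m=1$, the critical stiffness is of
order $\gamma^{-2}$. For $m=\omega=1$, convergence always holds with two
constraints and may fail with three. We do not claim that the dependence on $p$
is optimal. Since impact problems may have several solutions, even for smooth
data \cite{Sc}, Theorem \ref{thm:cv} is stated up to subsequences.

The central idea of the proof of Theorem \ref{thm:cv} comes from \cite{BV}. One
measures the velocity relative to a good direction, which points strictly inside
all the active inequality constraints. This single quantity controls both the
speed and the total reaction; the underlying interior ball estimate is classical
for sweeping processes \cite{MM}. Two new ingredients are needed here. The first
is a dissipation inequality for an unfinished sequence of sweeps, in which the
violation acts as a stored energy (Proposition \ref{prop:diss}). The second is an
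$\ell^1$ estimate for the equality constraints, for which there is no good
direction (Proposition \ref{prop:bv}).

Section \ref{sec:pre} studies the sweeps for affine constraints and constructs
fields of good directions. Theorems \ref{thm:cv} and \ref{thm:div} are proved in
Sections \ref{sec:cv} and \ref{sec:div}. Section \ref{sec:part} applies the first
one to hard spheres and to systems with equality constraints only.

\section{Preliminaries and Definitions}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ and $|\cdot|_\infty$ for
the $\ell^1$ and $\ell^\infty$ norms, and $d_\PP$ for the distance to a set
$\PP$. The letters $c,C$ denote positive constants which may depend on the data,
including $m$ and $\omega$, but never on $h$ or $n$.

\subsection{Sweeps for affine constraints}\label{ss:aff}

Let $A\subset\{1,\dots,p\}$, and let $(\ell_i)_{i\in A}$ be affine functions whose
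gradients $\nu_i$ are unit vectors satisfying \eqref{rev} on $A$. We set
$e_i:=-\ell_i$ for $i\in A\cap E$, $e_i:=\max(-\ell_i,0)$ for $i\in A\cap J$, and
$e_i:=0$, $\nu_i:=0$ for $i\notin A$. Let $\PP:=\{x,\ e(x)=0\}$, and let $\SSS$ be
the composition of $m$ sweeps for these constraints. Each correction is a convex
combination of the identity and of a projection onto a convex set, so it is
$1$-Lipschitz. The next lemma contains a version of Hoffman's bound \cite{Hof}.

\begin{lem}\label{lem:hof}
There is a vector $w$ with $|w|\le\gamma$, $\la\nu_i,w\ra=0$ for $i\in A\cap E$
and $\la\nu_i,w\ra\ge1$ for $i\in A\cap J$. The polyhedron $\PP$ is nonempty and
$|e(x)|_\infty\le d_\PP(x)\le\gamma|e(x)|_\infty$.
\end{lem}

\begin{proof}
If $A\cap J=\emptyset$, take $w=0$. Otherwise let $k$ be the element of least
norm in the polyhedron of the vectors $\sum_A\lambda_i\nu_i$ with $\lambda_i\ge0$
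on $J$ and $\sum_{A\cap J}\lambda_i=1$. Then $|k|\ge1/\gamma$ by \eqref{rev}, and
the optimality conditions show that $w=k/|k|^2$ is suitable.

The $\nu_i$, $i\in A\cap E$, are independent. Solving the equalities and adding a
large multiple of $w$ gives a point of $\PP$. Let $\bar x$ be the projection of
$x$ onto $\PP$. Then $\bar x-x=\sum\lambda_i\nu_i$, with $\lambda_i\ge0$ on $J$
and $\lambda_i\ell_i(\bar x)=0$. Hence
\[
|\bar x-x|^2=-\sum\lambda_i\ell_i(x)\le|\lambda|_1|e(x)|_\infty
\le\gamma|\bar x-x|\,|e(x)|_\infty.
\]
The lower bound holds because each $e_i$ is $1$-Lipschitz.
\end{proof}

Consider one sweep $x_0,x_1,\dots,x_p$, where $x_i=x_{i-1}+\omega a_i\nu_i$ and
$a_i:=e_i(x_{i-1})$. For $i\in A$ and any $z$, we have
$a_i\ell_i(x_{i-1})=-a_i^2$ and $-a_i\ell_i(z)\le a_ie_i(z)$. Therefore
\begin{equation}\label{s1}
|x_i-z|^2-|x_{i-1}-z|^2\le-\omega(2-\omega)a_i^2+2\omega a_ie_i(z).
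\end{equation}
Since $|e_i(x_0)|\le|a_i|+\omega\sum_{j<i}|a_j|$, we also have
\begin{equation}\label{s2}
|e(x_0)|_\infty\le|a|_1 .
\end{equation}
Finally, set $s_i:=\sum_{j>i}\la\nu_i,\nu_j\ra a_j$. Then
$\ell_i(x_p)=\ell_i(x_{i-1})+\omega a_i+\omega s_i$, so that
\begin{equation}\label{s3}
e_i(x_p)=(1-\omega)a_i-\omega s_i\ \ (i\in E),\qquad
e_i(x_p)\le\max\big((1-\omega)a_i-\omega s_i,0\big)\ \ (i\in J).
\end{equation}

The following inequality has the form of the basic estimate for proximal gradient
steps \cite{BT}, although a sweep is not such a step in general.

\begin{prop}\label{prop:diss}
Assume {\rm(C1)}, {\rm(C2)} or {\rm(C3)}. There are $c_1>0$ and a quadratic form
$\Phi(e)=\sum b_ie_i^2$ with $b_i>0$, depending only on $p,\gamma,m,\omega$, such
that for all $y,z\in\R^d$
\begin{equation}\label{diss}
|\SSS y-z|^2+\Phi(e(\SSS y))\le|y-z|^2+\Phi(e(z))-c_1|e(y)|^2 .
\end{equation}
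\end{prop}

\begin{proof}
\emph{Case} (C1). We begin with the classical linear convergence of the
relaxation method \cite{Agmon}. By Lemma \ref{lem:hof} and \eqref{s2},
$d_\PP(x_0)^2\le p\gamma^2|a|^2$. For $\bar z\in\PP$, summing \eqref{s1} gives
\[
|x_p-\bar z|^2\le|x_0-\bar z|^2-\omega|a|^2\le|x_0-\bar z|^2-\eta\,d_\PP(x_0)^2 .
\]
With $D:=d_\PP(y)$, it follows that
\[
|\SSS y-\bar z|^2\le|y-\bar z|^2-\eta D^2,\qquad
d_\PP(\SSS y)^2\le e^{-\eta m}D^2,\qquad|\SSS y-y|\le2D .
\]
Let $\bar z$ be the projection of $z$ onto $\PP$. Then
\begin{align*}
|\SSS y-z|^2-|y-z|^2&=|\SSS y-\bar z|^2-|y-\bar z|^2+2\la\SSS y-y,\bar z-z\ra\\
&\le-\eta D^2+4D\,d_\PP(z)\le-\frac\eta2D^2+\frac{8\gamma^2}\eta|e(z)|^2 .
\end{align*}
Take $\Phi(e)=8\gamma^2|e|^2/\eta$. Since $p\gamma^2\le1/\eta$, condition (C1)
gives $\Phi(e(\SSS y))\le8\eta^{-2}e^{-\eta m}D^2\le\eta D^2/4$. As
$|e(y)|^2\le pD^2$, we get \eqref{diss} with $c_1=\eta/(4p)$.

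In the other two cases it is enough to treat one sweep. Indeed, \eqref{diss} with
$z=y$ then shows that $\Phi\circ e$ does not increase along the sweeps. Adding the
$m$ inequalities gives \eqref{diss} for $m$ sweeps, with $m\Phi$ in place of
$\Phi$.

\smallskip\emph{Case} (C2). From \eqref{s1} and $2a_ie_i(z)\le a_i^2+e_i(z)^2$,
\begin{equation}\label{c2}
|x_p-z|^2-|x_0-z|^2\le\omega|e(z)|^2-\omega(1-\omega)|a|^2 .
\end{equation}
Let $R:=\sum a_i\nu_i$. We have $2\la a,s\ra=|R|^2-|a|^2$, $|s|^2\le p|a|_1^2$,
and $|R|\ge|a|_1/\gamma$ by \eqref{rev}. So \eqref{s3} yields
\begin{align*}
|e(x_p)|^2\le|(1-\omega)a-\omega s|^2
&=(1-\omega)|a|^2-\omega(1-\omega)|R|^2+\omega^2|s|^2\\
&\le(1-\omega)|a|^2-\frac{\omega}{2\gamma^2}|a|_1^2,
\end{align*}
where (C2) was used in the last line. Multiply by $\omega$, add \eqref{c2} and
use \eqref{s2}. This is \eqref{diss} with $\Phi(e)=\omega|e|^2$.

\smallskip\emph{Case} (C3). Set $\theta:=1-\gamma^{-2}$ and choose $b_1,b_2>1$
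with $b_1\theta^2+1/b_2<1$. If $A$ has at most one element, then $e(x_p)=0$.
Otherwise $e_2(x_2)=0$, and we claim that $|e_1(x_2)|\le\theta|a_2|$. Suppose that
$e_1(x_2)\ne0$, and let $\sigma_1,\sigma_2$ be the signs of $e_1(x_2)$ and $a_2$.
By \eqref{s3}, $|e_1(x_2)|\le-\sigma_1\sigma_2\la\nu_1,\nu_2\ra|a_2|$. By
\eqref{rev}, $|\sigma_1\nu_1+\sigma_2\nu_2|\ge2/\gamma$, which proves the claim.
On the other hand, \eqref{s1} gives
\[
|x_p-z|^2-|x_0-z|^2\le\Phi(e(z))-\sum_i(1-1/b_i)a_i^2 .
\]
We conclude with \eqref{s2} and the choice of $b_1,b_2$.
\end{proof}

\subsection{Good directions}

Let $g_E:=(g_i)_{i\in E}$, and let $B(t,x)$ be its Jacobian matrix in $x$. By (A1)
and (A2), there is $r_0>0$ such that $B^+:=B^T(BB^T)^{-1}$ is bounded and
Lipschitz, with uniform constants, on each ball of radius $r_0$ centred in
$\Omega_\rho$. On such a ball, for $v\in\R^d$, the field
\begin{equation}\label{local}
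V_v:=v-B^+(\partial_tg_E+Bv)
\end{equation}
is Lipschitz and satisfies $D_{V_v}g_i=0$ for $i\in E$. If $E=\emptyset$, we take
$V_v=v$. The next lemma glues the local good directions of \cite{BV} into global
fields.

\begin{lem}\label{lem:good}
There are bounded Lipschitz fields $V,W:[0,T]\times\R^d\to\R^d$ such that, at
every point of $\Omega_{\rho/2}$,
\[
D_Vg_i=\la\nu_i,W\ra=0\ \ (i\in E),\qquad
D_Vg_i\ge0\ \text{ and }\ \la\nu_i,W\ra\ge1\ \ (i\in J\cap A_{\rho/2}).
\]
\end{lem}

\begin{proof}
Fix a point of $\Omega_{\rho/2}$. Let $A$ be the set $A_\rho$ at this point, and
let $w$ be given by Lemma \ref{lem:hof}. After decreasing $r_0$ uniformly, the
following holds on the ball of radius $r_0$ around the point: $A_{\rho/2}\subset
A$, and $W':=2(w-B^+Bw)$ satisfies $BW'=0$ and $\la\nu_i,W'\ra\ge1$ for
$i\in A\cap J$. For a large uniform constant $M$, the fields $V_0+MW'$ and $W'$
thus have the required properties on this ball.

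These properties are stable under convex combinations. We take the centres in a
maximal $r_0/2$-separated subset of $\Omega_{\rho/2}$, so that the balls have
bounded overlap, and we glue the fields with a uniformly Lipschitz partition of
unity on $\Omega_{\rho/2}$.
\end{proof}

\section{Convergence of the approximate solutions}\label{sec:cv}

In this section we work under the assumptions of Theorem \ref{thm:cv}. Its proof
has three steps.
\begin{itemize}
\item In Subsection \ref{ss:est}, we bound the velocities and their variation.
\item In Subsection \ref{ss:lim}, we extract a limit and obtain the equation of
motion.
\item In Subsection \ref{ss:imp}, we prove the statements about impacts.
\end{itemize}
We use the notation
\[
F_n:=\int_{t_n}^{t_{n+1}}F,\qquad\eps^n:=\eps(t_n,q^n),\qquad
r^n:=\frac{|\eps(t_{n+1},y^n)|}h .
\]
A vector $v$ is called \emph{$n$-admissible} if $D_vg_i(t_n,q^n)$ vanishes for
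$i\in E$ and is nonnegative for each $i\in J$ such that
$g_i(t_n,q^n)\le\sqrt h$.

\subsection{Uniform estimates}\label{ss:est}

We first transfer Proposition \ref{prop:diss} to one step of the nonlinear
scheme.

\begin{lem}\label{lem:step}
There is $\kappa_0>0$ such that the following holds with
$\Phi^n:=(1+\kappa_0)\Phi(\eps^n)/h^2$. For every $K\ge1$ there are $h_K,C_K>0$
such that, if $h\le h_K$, $(t_n,q^n)\in\Omega_\rho$, $|\eps^n|\le Kh$ and
$|\tilde u^n|\le K$, then:
\begin{itemize}
\item[a)] We have $r^n\le C_K$, $|\eps^{n+1}|\le Chr^n$ and
$(t_{n+1},q^{n+1})\in\Omega_\rho$. All the points computed during the step lie
within $C_Kh$ of $q^n$.
\item[b)] There are numbers $\lambda_i^n$, nonnegative for $i\in J$ and zero
unless $|g_i(t_n,q^n)|\le C_Kh$, such that
\begin{equation}\label{mom}
\Big|u^{n+1}-\tilde u^n-\sum_i\lambda_i^n\nu_i(t_n,q^n)\Big|\le C_Khr^n,\qquad
|\lambda^n|_1\le Cr^n .
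\end{equation}
With $\Lambda^n:=\sum_{i\in J}\lambda_i^n$, the corrections of index in $J$ have
total length at most $h\Lambda^n+C_Kh^2$, and
\begin{equation}\label{rle}
r^n\le C\big(\Lambda^n+h^{-1}|g_E(t_{n+1},y^n)|\big).
\end{equation}
\item[c)] For every $n$-admissible $v$ with $|v|\le K$,
\begin{equation}\label{en}
|u^{n+1}-v|^2+\Phi^{n+1}+\frac{c_1}2(r^n)^2\le|\tilde u^n-v|^2+\Phi^n+C_Kh^2 .
\end{equation}
\end{itemize}
The constants $C$ and $\kappa_0$ do not depend on $K$.
\end{lem}

\begin{proof}
Write $t=t_{n+1}$, $y=y^n$ and $R=hr^n$. By (A1), the constraints are violated by
at most $C_Kh$ at $(t,y)$. So $(t,y)\in\Omega_{\rho/2}$ and $R\le C_Kh$. We apply
Subsection \ref{ss:aff} with $A=A_\rho(t,y)$ and
\[
\ell_i(x):=\frac{g_i(t,y)+\la\nabla g_i(t,y),x-y\ra}{|\nabla g_i(t,y)|},
\]
so that $e(y)=\eps(t,y)$. As the $e_i$ are $1$-Lipschitz, the $mp$ points computed
by $\SSS$ from $y$ lie within $C_0R$ of $y$, where $C_0$ depends only on $m$ and
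$p$. Let $|x-y|\le2C_0R$. The constraints outside $A$ are strictly satisfied at
$(t,x)$. For $i\in A$, Taylor's formula gives
\[
|e_i(x)|\le CR,\qquad|\eps_i(t,x)-e_i(x)|\le CR^2,\qquad
|\nu_i(t,x)-\nu_i(t,y)|\le CR .
\]
Hence the true and the affine corrections of $x$ differ by at most $CR^2$. The
affine ones are $1$-Lipschitz. By induction, for small $h$, corresponding points
and corresponding displacements in the two computations differ by at most $CR^2$.
In particular,
\begin{equation}\label{cmp}
|q^{n+1}-\SSS y|+|\eps^{n+1}-e(\SSS y)|\le CR^2,
\end{equation}
and a) follows.

Let $h\lambda_i^n$ be the sum of the coefficients $\omega a_i$ over the $m$ affine
sweeps. If $\lambda_i^n\ne0$, then $|\ell_i(y)|\le CR$, hence
$|g_i(t_n,q^n)|\le C_Kh$ and $|\nu_i(t,y)-\nu_i(t_n,q^n)|\le C_Kh$. Together with
the above comparison, this proves b) except for \eqref{rle}. In the first affine
sweep, $|a_i|\le|e_i(y)|+\sum_{j<i}|a_j|$ for $i\in E$, while
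$\omega\sum_{J}a_i\le h\Lambda^n$. By induction on $i$ we get
$|a|_1\le C(h\Lambda^n+|g_E(t,y)|)$, and \eqref{s2} gives \eqref{rle}.

To prove c), set $z=q^n+hv$. For $i\in A$,
\[
|\nabla g_i(t,y)|\,\ell_i(z)=g_i(t_n,q^n)+hD_vg_i(t_n,q^n)+O(C_Kh^2).
\]
This is positive if $g_i(t_n,q^n)>\sqrt h$ and $h$ is small. For the other indices
we use the admissibility of $v$, the bound $|\eps^n|\le Kh$, and the fact that the
gradients at $(t,y)$ and $(t_n,q^n)$ differ by at most $C_Kh$. In all cases
$|e_i(z)|\le|\eps^n_i|+C_Kh^2$.

By a), we can fix $\kappa_0$ such that
$\kappa_0\Phi(\eps^{n+1})\le c_1R^2/4$. Young's inequality gives
$\Phi(e(z))\le(1+\kappa_0)\Phi(\eps^n)+C_Kh^4$. By \eqref{cmp} and \eqref{diss},
\[
|q^{n+1}-z|^2+\Phi(\eps^{n+1})\le|y-z|^2+\Phi(e(z))-(c_1-C_Kh)R^2 .
\]
We take $C_Kh\le c_1/4$, add $\kappa_0\Phi(\eps^{n+1})$ to both sides and divide
by $h^2$. This is \eqref{en}.
\end{proof}

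\begin{prop}\label{prop:inf}
There is $K$ such that, for small $h$, the assumptions of Lemma \ref{lem:step}
hold at every step. Moreover $|u^n|\le K$ for all $n$, and
$\sum_n\Lambda^n\le C$.
\end{prop}

\begin{proof}
Let $V,W$ be given by Lemma \ref{lem:good}, and let $U:=V+W$. We write
$V^n,W^n,U^n$ for their values at $(t_n,q^n)$, and we set
\[
H^n:=\big(1+|u^n-U^n|^2+\Phi^n\big)^{1/2},\qquad
\hat H^{n+1}:=\big(1+|u^{n+1}-U^n|^2+\Phi^{n+1}\big)^{1/2}.
\]
Since $U$ is bounded and Lipschitz, $|U^{n+1}-U^n|\le Lh\hat H^{n+1}$, with $L$
depending only on $U$. Hence $H^{n+1}\le(1+Lh)\hat H^{n+1}$. Define
$H_*:=e^{LT}(H^0+\|F\|_{L^1}+1)$; it does not depend on $h$, because $\Phi^0=0$.
Fix $K\ge\|V\|_\infty$ so large that $H^n\le H_*$ implies
$|u^n|+\|F\|_{L^1}\le K$ and $|\eps^n|\le Kh$.

Suppose that $H^n\le H_*$ and $(t_n,q^n)\in\Omega_\rho$. For small $h$, Lemma
\ref{lem:step} applies, $(t_n,q^n)\in\Omega_{\rho/2}$, and $V^n$ is
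$n$-admissible. By \eqref{mom} and the properties of $W$,
\[
\la u^{n+1}-\tilde u^n,W^n\ra\ge\Lambda^n-C_Khr^n .
\]
We subtract twice this inequality from \eqref{en} with $v=V^n$, and we use
$2C_Khr^n\le\frac{c_1}2(r^n)^2+C_K'h^2$. After renaming the constant, we obtain
\[
|u^{n+1}-U^n|^2+\Phi^{n+1}+2\Lambda^n\le|\tilde u^n-U^n|^2+\Phi^n+C_Kh^2,
\]
and therefore
\begin{equation}\label{key}
(\hat H^{n+1})^2+2\Lambda^n\le(H^n+F_n)^2+C_Kh^2 .
\end{equation}
In particular $H^{n+1}\le(1+Lh)(H^n+F_n+C_Kh^2)$. If $C_KTh\le1$, induction gives
$H^n\le H_*$ for all $n$. Returning to \eqref{key}, we find
$2\Lambda^n\le(H^n)^2-(H^{n+1})^2+C(h+F_n)$, and we sum over $n$.
\end{proof}

From now on, the constants $C$ may depend on this $K$.

\begin{prop}\label{prop:bv}
For small $h$, we have $\sum_nr^n\le C$. Consequently $u_h$ is bounded in $BV$.
\end{prop}

\begin{proof}
The second assertion follows from the first and \eqref{mom}. If $E=\emptyset$, the
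first one follows from \eqref{rle} and Proposition \ref{prop:inf}. Assume that
$E\neq\emptyset$, and set for $n\ge1$
\[
\Xi^n:=|g_E(t_n,q^n)|+|g_E(t_{n-1},q^{n-1})|\le Ch .
\]
Since $|y^n-2q^n+q^{n-1}|\le hF_n$, Taylor's formula gives
\begin{equation}\label{second}
g_E(t_{n+1},y^n)=2g_E(t_n,q^n)-g_E(t_{n-1},q^{n-1})+O(h^2+hF_n).
\end{equation}
By \eqref{rle} and $r^0\le C$, it is enough to prove that $\sum_n\Xi^n\le Ch$.

\smallskip\noindent\textbf{Step 1:} the frozen system. Fix $n\geq1$. For $i\in E$,
let $\nu_i^0:=\nu_i(t_n,q^n)$, and let $X$ be the span of these vectors. Let
$\SSS_E:X\to X$ be the linear map made of $m$ sweeps for the equalities
$\la\nu_i^0,x\ra=0$. Consider a sequence in $X$ such that
$x^{j+1}=\SSS_E(2x^j-x^{j-1})$, and set $G_j:=|x^j-x^{j-1}|^2+\Phi(e(x^j))$.

By Lemma \ref{lem:hof}, $|e(x)|$ is uniformly comparable to $|x|$ on $X$. So $G_j$
is comparable to $|x^j|^2+|x^{j-1}|^2$. Apply \eqref{diss} with $z=x^j$ and
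$y=2x^j-x^{j-1}$, and note that $|x^{j+1}|\le|y|$. We get
$G_{j+1}\le G_j-c|x^{j+1}|^2$. Thus $(G_j)$ is nonincreasing and
$\sum_{j\geq0}G_j\le CG_0$, which gives
\begin{equation}\label{decay}
|x^k|+|x^{k-1}|\le Ck^{-1/2}\big(|x^0|+|x^{-1}|\big).
\end{equation}

\smallskip\noindent\textbf{Step 2:} comparison during $k$ steps. Define
$\pi(t,x)\in X$ by
\[
\la\nu_i^0,\pi(t,x)\ra=\frac{g_i(t,x)}{|\nabla g_i(t_n,q^n)|},\qquad i\in E.
\]
Then $|\pi|$ is uniformly comparable to $|g_E|$, the first and second derivatives
of $\pi$ are uniformly bounded, and $D_x\pi(t_n,q^n)$ is the orthogonal projection
onto $X$.

During the steps $n,\dots,n+k-1$, all computed points are within $Ckh$ of $q^n$,
and $\pi=O(h)$ at these points. A correction of index $i\in E$ is therefore a
displacement by $-\omega\la\nu_i^0,\pi\ra\nu_i^0+O_k(h^2)$, and it changes $\pi$
by the same amount up to $O_k(h^2)$. A correction of index in $J$ changes $\pi$ by
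at most $C$ times its length. With $\pi^j:=\pi(t_j,q^j)$, Lemma \ref{lem:step} b)
and \eqref{second} give
\[
\pi^{j+1}=\SSS_E(2\pi^j-\pi^{j-1})+O_k\big(h(\Lambda^j+h+F_j)\big),\qquad
n\le j<n+k .
\]
By \eqref{decay}, we can fix $k$, independently of $n$ and $h$, such that
\[
\Xi^{n+k}\le\frac12\,\Xi^n+Ch\sum_{j=n}^{n+k-1}(\Lambda^j+h+F_j),
\qquad1\le n\le N-k .
\]
We sum over $n$ and use $\Xi^1+\dots+\Xi^k\le Ch$ and Proposition \ref{prop:inf}.
This yields $\sum\Xi^n\le\frac12\sum\Xi^n+Ch$, as required.
\end{proof}

\subsection{Extraction of a limit and equation of motion}\label{ss:lim}

Let $\Phi_h:=\Phi^{n+1}$ on $(t_n,t_{n+1}]$, and let
$\mu_i^h:=\sum_n\lambda_i^n\delta_{t_n}$. By Lemma \ref{lem:step} and Proposition
\ref{prop:bv}, the measures $\mu_i^h$ are bounded and
$\int_0^T\Phi_h\le Ch\sum(r^n)^2\le Ch$. By the theorems of Ascoli, Helly and
Banach--Alaoglu, any sequence $h\to0$ has a subsequence along which
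\begin{gather*}
q_h\to q\ \text{uniformly},\qquad u_h\to u\ \text{everywhere},\\
\mu_i^h\rightharpoonup\mu_i\ \text{weakly-}*,\qquad
\Phi_h\to0\ \text{almost everywhere}.
\end{gather*}
The function $u$ has bounded variation, $u_h\to u$ in $L^1$, and $u=\dot q$ almost
everywhere. Since $|\eps^n|\le Kh$, we have $q(t)\in Q(t)$ for all $t$.

\begin{prop}
The function $q$ satisfies b) of Definition \ref{def:sol}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:step} b), $\mu_i$ is supported in $\{t,\ g_i(t,q(t))=0\}$, and it
is nonnegative for $i\in J$. Let $\varphi\in C^1_c(0,T)$. Multiplying \eqref{mom}
by $\varphi(t_n)$ and summing, we get
\[
-\int_0^T\varphi'u_h\,dt=\sum_n\varphi(t_n)\int_{t_n}^{t_{n+1}}f(s,q^n)\,ds
+\sum_i\int\varphi\,\nu_i(t,q_h)\,d\mu_i^h+O(h).
\]
The force term converges by (A3) and dominated convergence. The field $\nu_i$ is
uniformly continuous near the points $(t,q_h(t))$ with $t$ in the support of
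$\mu_i^h$, so the reaction term converges too. We obtain b) with
$d\lambda_i=d\mu_i/|\nabla g_i(t,q)|$.
\end{proof}

\subsection{Impact law}\label{ss:imp}

\begin{prop}
The function $q$ satisfies c) of Definition \ref{def:sol}.
\end{prop}

\begin{proof}
Fix $\tau\in[0,T)$ and let $x=q(\tau)$. Since $q(t)\in Q(t)$, differentiating the
active constraints from the right gives $u^+(\tau)\in\V(\tau,x)$.

Let $v\in\V(\tau,x)$. As in \cite{BV}, we push $v$ slightly in a good direction:
for $\delta>0$, set $v':=v+\delta W(\tau,x)$. The field $Y:=V_{v'}$ of
\eqref{local} is Lipschitz near $(\tau,x)$, and $Y(\tau,x)=v'$. For each $i\in J$,
either $g_i(\tau,x)>0$ or $D_{v'}g_i(\tau,x)>0$. Hence $Y^n:=Y(t_n,q^n)$ is
$n$-admissible when $h$ and $|t_n-\tau|$ are small. We apply \eqref{en}, with a
larger $K$ if necessary, and use $|Y^{n+1}-Y^n|\le Ch$. This gives
\[
|u^{n+1}-Y^{n+1}|^2+\Phi^{n+1}\le|u^n-Y^n|^2+\Phi^n+C(h+F_n).
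\]
Suppose that $\tau>0$, and take a small $s>0$ such that $\Phi_h(\tau-s)\to0$.
Summing between the times $\tau-s$ and $\tau+s$ and letting $h\to0$, we find
\[
|u-Y(\cdot,q)|^2(\tau+s)\le|u-Y(\cdot,q)|^2(\tau-s)
+C\int_{\tau-s}^{\tau+s}(1+F).
\]
Almost every small $s$ is allowed. Letting $s\to0$ and then $\delta\to0$ proves
\eqref{law}. If $\tau=0$, we start the sum at $n=0$, where $\Phi^0=0$ and
$u^0=u_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:cv}]
Assume that $\omega=1$, $E=\emptyset$, and that only the constraint $g_i$ is active
at time $\tau\in(0,T)$. For small $h$ and $t_n$ close to $\tau$, no other
constraint is corrected. Set
\[
\zeta^n:=g_i(t_n,q^n),\qquad
\sigma^{n+1}:=\frac{\zeta^{n+1}-\zeta^n}h=D_{u^{n+1}}g_i(t_n,q^n)+O(h).
\]
If $g_i(t_{n+1},y^n)<0$, the affine sweeps end on $\{\ell_i=0\}$, so that
$|\zeta^{n+1}|\le Ch^2$ by \eqref{cmp}. Otherwise $q^{n+1}=y^n$ and
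$\zeta^{n+1}\ge0$. Thus $\zeta^n\ge-Ch^2$ for $t_n$ close to $\tau$. It follows
that $\sigma^{n+1}\le Ch$ in the first case, whereas
$\sigma^{n+1}\le\sigma^n+C(h+F_n)$ in the second.

In the limit, $\sigma(t):=D_{u(t)}g_i(t,q(t))$ satisfies, for small $s$,
\[
\sigma(\tau+s)\le\max(\sigma(\tau-s),0)+C\int_{\tau-s}^{\tau+s}(1+F).
\]
The function $g_i(t,q(t))$ has a minimum at $\tau$, so
$\sigma^-(\tau)\le0\le\sigma^+(\tau)$. Hence $\sigma^+(\tau)=0$. By b), the jump
$u^+(\tau)-u^-(\tau)$ is a nonnegative multiple of $\nabla g_i(\tau,q(\tau))$.
These two facts characterize the projection onto the half-space
$\V(\tau,q(\tau))$.
\end{proof}

\begin{rem}
In general, \eqref{law} cannot be replaced by the perfectly inelastic law. Take
$Q=[0,\infty)$, $f=0$, $q_0=1$, $u_0=-1$ and $1/h\in\mathbb N$. Let $\omega<1$,
and let $m$ be so large that $\theta:=(1-\omega)^m\le1/4$. After reaching $0$, the
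scheme visits $-\theta h$ and $-2\theta^2h$. It then leaves with the velocity
$\theta(1-2\theta)>0$, which does not depend on $h$.
\end{rem}

\section{Divergence of the scheme}\label{sec:div}

We now prove Theorem \ref{thm:div}. Let $\nu_1,\nu_2,\nu_3$ be unit vectors of
$\R^3$ with $\la\nu_i,\nu_j\ra=1-\tau$ for $i\ne j$, where $\tau\in(0,1)$. Their
Gram matrix has least eigenvalue $\tau$. So the equalities $\la\nu_i,x\ra=0$
satisfy (A2) with $\gamma^2=3/\tau$. Let $\SSS$ be the corresponding linear map,
made of $m$ sweeps. Gram matrices of this type are known to be bad cases for
cyclic coordinate descent \cite{SY}, and the harmful effect of complex eigenvalues
on iterations with momentum is discussed in \cite{HY}.

\begin{lem}\label{lem:spec}
There is an absolute constant $c_2>0$ such that, if $m\tau\le c_2\omega$, then
$\SSS$ has an eigenvalue $\sigma$ for which the equation
\begin{equation}\label{char}
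z^2=\sigma(2z-1)
\end{equation}
has a root of modulus greater than $1$.
\end{lem}

\begin{proof}
All the $O(\cdot)$ below involve absolute constants. In the basis $(\nu_i)$, one
sweep is one step of successive over-relaxation for the Gram matrix. Hence $\beta$
is an eigenvalue of one sweep if and only if the $3\times3$ matrix with diagonal
entries $D=\beta+\omega-1$, upper entries $b=\omega(1-\tau)$ and lower entries
$\beta b$ is singular. For $\beta\ne1$, its determinant is
\[
\frac{(D-\beta b)^3-\beta(D-b)^3}{1-\beta}.
\]
Write $\beta=1-\omega\tau w$. Then $D-b=\omega\tau(1-w)$ and
$D-\beta b=\omega\tau(1-w+(1-\tau)\omega w)$. With $j:=e^{2\pi\mathrm i/3}$, it is
enough to find $w\neq0$ such that
\[
1-w+(1-\tau)\omega w=j\,(1-\omega\tau w)^{1/3}(1-w).
\]
For bounded $w$ and small $\tau$, this equation reads
$(1-j)-(1-\omega-j)w=O(\omega\tau)$, with a holomorphic right-hand side. Moreover
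$|1-\omega-j|\ge\sqrt3/2$. By Rouch\'e's theorem, there is a solution
$w=w_0+O(\omega\tau)$, where
\[
\frac1{w_0}=1-\frac\omega{1-j}=1-\frac\omega2-\frac{\mathrm i\,\omega}{2\sqrt3}.
\]
We have $1\le|w_0|\le\sqrt3$ and $\omega/4\le\arg w_0\le\pi/6$.

Let $\sigma:=\beta^m$ and
\[
\mu:=\sigma^{-1}-1=m\omega\tau\,w_0\big(1+O(m\omega\tau)\big).
\]
Since $m\omega\tau\le c_2\omega^2$, for small $c_2$ we get
$0<|\mu|\le2c_2\omega^2$ and $\omega/5\le\arg\mu\le\pi/2$. Equation \eqref{char} is
equivalent to $(1-1/z)^2=-\mu$. It has the root $z=(1+\mathrm i\sqrt\mu)^{-1}$,
and
\[
|z|^{-2}=1-2|\mu|^{1/2}\sin\Big(\frac{\arg\mu}2\Big)+|\mu|
\le1-|\mu|^{1/2}\Big(\frac\omega6-\sqrt{2c_2}\,\omega\Big)<1
\]
if $c_2$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
i) Take $c_0=c_2/3$ and $\tau=3/\gamma^2$. Among the roots of \eqref{char}, for all
the eigenvalues of $\SSS$, choose one of largest modulus. Call it $z_+$, let
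$\sigma$ be the corresponding eigenvalue, and let $z_-$ be the other root. By Lemma
\ref{lem:spec}, $|z_+|>1$. So $\sigma\notin\{0,1\}$ and $z_-\ne1$.

Let $\psi\neq0$ be a complex linear form with $\psi\circ\SSS=\sigma\psi$, and choose
$f\in\R^3$ with $\psi(f)\ne0$. Set $q^{-1}=0$. The numbers $\xi^n:=\psi(q^n)/h^2$
satisfy
\[
\xi^{n+1}=\sigma\big(2\xi^n-\xi^{n-1}+\psi(f)\big),\qquad\xi^0=\xi^{-1}=0 .
\]
The fixed point $\xi^*=\sigma\psi(f)/(1-\sigma)$ is not zero, and induction gives
\[
(\xi^n-\xi^*)-z_-(\xi^{n-1}-\xi^*)=-\xi^*(1-z_-)\,z_+^n .
\]
Consequently, for large $n$,
\begin{equation}\label{grow}
|q^n|+|q^{n-1}|\ge ch^2|z_+|^n,
\end{equation}
which proves \eqref{blow}. Here $Q=\{0\}$ and the $\nu_i$ span $\R^3$, so
$q\equiv0$ is a dissipative solution.

\smallskip
ii) Keep the vectors $\nu_i$ and the force $f$ of i), for some admissible $\gamma$.
For $\delta>0$, consider on $\R^3\times\R$ the six constraints
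\[
\la\nu_i,x\ra+\delta x_4\ge0,\qquad-\la\nu_i,x\ra+\delta x_4\ge0,\qquad i=1,2,3,
\]
ordered in consecutive pairs, and the force $\bar f=(f,-1)$. The vector $(0,0,0,1)$
has the same positive inner product with the six normals. So the cone has nonempty
interior and (A2) holds. For small $\delta$, the vector $-\bar f$ is a nonnegative
combination of the six vectors $(\pm\nu_i,\delta)$. Thus $q\equiv0$ is a
dissipative solution.

Let $\SSS_\delta$ be the composition of $m$ sweeps. It is positively homogeneous,
and $|\SSS_\delta y-\SSS_0y|\le C\delta|y|$. For $\delta=0$, each pair of
corrections acts as the correction for the corresponding equality, so
$\SSS_0=\SSS\oplus\mathrm{id}$. The sequence $X^n:=(q^n,q^{n-1})/h^2\in\R^8$ does
not depend on $h$ and satisfies
\[
X^{n+1}=\mathsf AX^n+b+R^n,\qquad|R^n|\le C\delta(1+|X^n|),
\]
where $\mathsf A(x,x'):=(\SSS_0(2x-x'),x)$ and $b:=(\SSS_0\bar f,0)$. The spectral
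radius of $\mathsf A$ is $|z_+|$.

Decompose $X=X_u+X_s$, where $X_u$ is the component in the spectral subspace of the
eigenvalues of modulus $|z_+|$. There are $1<\kappa_2<\kappa_1$ and a norm such
that $\|\mathsf AX_u\|\ge\kappa_1\|X_u\|$ and
$\|\mathsf AX_s\|\le\kappa_2\|X_s\|$. Set $\kappa:=(\kappa_1+\kappa_2)/2$. If $M$
is large and $\delta$ is small, then $\|X^n_u\|\ge\max(\|X^n_s\|,M)$ implies
\[
\|X_u^{n+1}\|\ge\kappa\|X^n_u\|\ge\|X_s^{n+1}\| .
\]
For $\delta=0$, we have $\|X^n_s\|\le C\kappa_2^n$ and, by \eqref{grow},
$\|X^n\|\ge c|z_+|^n$. Hence $\|X^{n_0}_u\|>\max(\|X^{n_0}_s\|,M)$ for some $n_0$.
By continuity, this remains true for small $\delta>0$. Then
$\|X^n_u\|\ge M\kappa^{n-n_0}$ for all $n\ge n_0$, and \eqref{blow} follows.
\end{proof}

\section{Two particular cases}\label{sec:part}

Consider first $M\ge2$ balls of radius $R$ and unit mass in $\R^k$, with centres
$x_1,\dots,x_M$ and constraints $g_{ab}=|x_a-x_b|-2R\ge0$. For $\omega=1$, a
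correction moves two overlapping balls apart, each by half of the overlap.

\begin{cor}
For this system and any force satisfying {\rm(A3)}, the conclusions of Theorem
\ref{thm:cv} hold if $\omega\le1/(36M^5)$, for every $m\geq1$. They also hold if
$\omega=1$ and $m\ge CM^5\log M$, where $C$ is an absolute constant.
\end{cor}

\begin{proof}
We modify $g_{ab}$ on the set $\{|x_a-x_b|<R/2\}$, keeping it below $-R$ there, so
that (A1) holds. For small $h$ the scheme does not reach this set, by Lemma
\ref{lem:step} and Proposition \ref{prop:inf}.

Take $\rho=R$. At a point of $\Omega_\rho$, join $a$ and $b$ when
$|x_a-x_b|\le3R$. Choose one centre in each connected component of this graph, and
let $w_a$ be the position of $x_a$ relative to the centre chosen in its component.
Then $|w|\le3RM^{3/2}$, and $\la\nu_{ab},w\ra=|x_a-x_b|/\sqrt2\ge R/\sqrt2$ on each
edge. So (A2) holds with $\gamma^2=18M^3$. Since $p\le M^2/2$, we have
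$p\gamma^2\le9M^5$, and we apply (C2) or (C1).
\end{proof}

When there are only equality constraints, no extraction is needed.

\begin{cor}
Under the assumptions of Theorem \ref{thm:cv}, suppose that $J=\emptyset$, that the
$g_i$ are of class $C^3$, and that $f$ is Lipschitz in $x$, uniformly in $t$. Then
the whole family $(q_h)$ converges to the unique solution of \eqref{pb}.
\end{cor}

\begin{proof}
A dissipative solution satisfies $\partial_tg_E+Bu=0$ almost everywhere.
Differentiating this identity in the sense of measures, we get
\[
BB^Td\lambda=-\big(Bf+D^2_{(t,x)}g_E[(1,u),(1,u)]\big)\,dt .
\]
So $(q,u)$ is absolutely continuous and solves an ordinary differential equation
whose right-hand side is locally Lipschitz in $(q,u)$, with an integrable constant.
The solution is therefore unique, and all the subsequences have the same limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, The relaxation method for linear inequalities,
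\emph{Canad. J. Math.} 6 (1954), 382--392.

\bibitem{BT} A.~Beck and M.~Teboulle, A fast iterative shrinkage-thresholding
algorithm for linear inverse problems, \emph{SIAM J. Imaging Sci.} 2 (2009),
183--202.

\bibitem{BMM} J.~Bender, M.~M\"uller and M.~Macklin, A survey on position based
dynamics, \emph{Eurographics Tutorials}, 2017.

\bibitem{BL} F.~Bernicot and A.~Lefebvre-Lepot, Existence results for nonsmooth
second-order differential inclusions, convergence result for a numerical scheme
and application to the modeling of inelastic collisions, \emph{Confluentes Math.}
2 (2010), 445--471.

\bibitem{BV} F.~Bernicot and J.~Venel, Existence of solutions for second-order
differential inclusions involving proximal normal cones, arXiv:1006.2292 (2010).

\bibitem{Hof} A.J.~Hoffman, On approximate solutions of systems of linear
inequalities, \emph{J. Res. Nat. Bur. Standards} 49 (1952), 263--265.

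\bibitem{HY} T.~Hong and I.~Yavneh, On adapting Nesterov's scheme to accelerate
iterative methods for linear problems, \emph{Numer. Linear Algebra Appl.} 29
(2022).

\bibitem{Small} M.~Macklin, K.~Storey, M.~Lu, P.~Terdiman, N.~Chentanez,
S.~Jeschke and M.~M\"uller, Small steps in physics simulation, \emph{ACM
SIGGRAPH/Eurographics Symposium on Computer Animation}, 2019.

\bibitem{MM} M.D.P.~Monteiro Marques, \emph{Differential Inclusions in Nonsmooth
Mechanical Problems}, Birkh\"auser, 1993.

\bibitem{MHHR} M.~M\"uller, B.~Heidelberger, M.~Hennix and J.~Ratcliff, Position
based dynamics, \emph{J. Vis. Commun. Image Represent.} 18 (2007), 109--118.

\bibitem{Paoli} L.~Paoli, Time-stepping approximation of rigid-body dynamics with
perfect unilateral constraints, I and II, \emph{Arch. Ration. Mech. Anal.} 198
(2010).

\bibitem{PS} L.~Paoli and M.~Schatzman, A numerical scheme for impact problems, I
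and II, \emph{SIAM J. Numer. Anal.} 40 (2002).

\bibitem{PM} S.~Plunder and S.~Merino-Aceituno, Convergence proof for first-order
position-based dynamics: an efficient scheme for inequality constrained ODEs,
arXiv preprint (2023).

\bibitem{Sc} M.~Schatzman, A class of nonlinear differential equations of second
order in time, \emph{Nonlinear Anal.} 2 (1978), 355--373.

\bibitem{SY} R.~Sun and Y.~Ye, Worst-case complexity of cyclic coordinate descent:
$O(n^2)$ gap with randomized version, \emph{Math. Program.} 185 (2021), 487--520.

\end{thebibliography}

\end{document}
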